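\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\wS{\widetilde{S}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\BoX{\operatorname{\mathsf{b-pol}}}

\title{Arbitrary polarizations of Borel fixed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yanagawa constructed a particular polarization of a Borel fixed ideal, and proved that it is faithful and shellable. We determine how far this extends to all polarizations. Every polarization of a Borel fixed ideal is faithful, sequentially Cohen--Macaulay and partitionable. It is shellable if the ideal has at most four variables or is generated in degrees at most three. Both bounds are optimal.
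\end{abstract}

\maketitle

\section{Introduction}
Let $S=\kk[x_1,\ldots,x_n]$ and $\wS=\kk[X_1\sqcup\cdots\sqcup X_n]$ be polynomial rings over a field $\kk$, where each $X_i$ is a non-empty finite set. Define $\phi:\wS\to S$ by sending the elements of $X_i$ to $x_i$, and let $\Theta$ be a basis of the span of the differences of variables lying in a common $X_i$. A squarefree monomial ideal $J\subset\wS$ is a {\it polarization} of $I=\phi(J)$ if $\Theta$ is an $\wS/J$-regular sequence. It is {\it faithful} if $\Theta$ is also regular on every non-zero $\Ext^i_{\wS}(\wS/J,\wS)$. We write $\Delta(J)$ for its simplicial complex. A monomial ideal $I$ is {\it Borel fixed} if $x_im\in I$ whenever $x_jm\in I$ and $i<j$.

Extending work of Nagel and Reiner \cite{NR}, Yanagawa \cite[Theorems~3.2 and~3.4]{Y} showed that one explicit lift $J=\BoX(I)$ of a Borel fixed ideal is a faithful polarization. He also showed that $\wS/J$ has a pretty clean filtration, which means that $\Delta(J)$ is shellable in the non-pure sense. In Theorems~\ref{faithful} and~\ref{main}, we will prove the following for an {\it arbitrary} polarization $J$ of a Borel fixed ideal $I$.
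\begin{itemize}
\item[(a)] $J$ is faithful, and $\wS/J$ is sequentially Cohen--Macaulay. This holds more generally for ideals of Borel type.
\item[(b)] $\Delta(J)$ is partitionable.
\item[(c)] $\Delta(J)$ is shellable if $n\le4$, or if $I$ is generated in degrees $\le3$.
\end{itemize}

Almousa, Fl{\o}ystad and Lohne \cite{AFL} classified the polarizations of $(x_1,\ldots,x_n)^d$, and proved their shellability for $n=3$ and for $d=2$. Hao, Luo and Saint Rain \cite{HLS} extended the classification to Borel fixed ideals generated in one degree. Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} proved that polarizations of Artinian monomial ideals are constructible. They also noted that an example of Hall \cite{H} gives a non-shellable polarization of an Artinian ideal, which is not Borel fixed.

To prove (b) and (c), we cut $\wS/J$ into quotients $K'/K$ whose reduction modulo $\Theta$ is killed by the maximal ideal. Each of these has a canonical Stanley decomposition, and it has a clean filtration when a certain directed graph is acyclic. The decomposition generalizes a construction of Chalopin, Chepoi, Moran and Warmuth \cite{CCMW} for maximum classes of sets, with a different proof.

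In Section~4, we will see that neither bound in (c) can be raised. There are non-shellable polarizations of Borel fixed ideals with $n=5$ in degree $5$, and with $n=7$ in degree $4$. Even $(x_1,\ldots,x_{12})^4$ has one. If the number $n$ of variables and the degree $d$ are bounded simultaneously, our results decide the question for every pair $(n,d)$ except $(5,4)$ and $(6,4)$, which we leave open.

\section{Preparation}
The elements of $X_i$ are the variables of {\it color} $i$, and we grade $\wS$ by $\ZZ^n$ through $\phi$. For a monomial $u\in\wS$, its part of color $i$ is denoted by $u_i$, and $\deg u$ is its total degree. The set of minimal monomial generators of $J$ is $G(J)$. A prime ideal is {\it colorful} if it is generated by one variable of each color.

Set $D:=\kk[\Theta]$. If $P$ is colorful, then $\wS=D\oplus P$. A non-zero finitely generated graded $\wS$-module $M$ has $\Theta$ as a regular sequence if and only if it is free over $D$, and this is equivalent to $\Tor_1^D(M,\kk)=0$.

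\begin{dfn}
A squarefree monomial ideal $J$ is {\it flat} if $\wS/J$ is free over $D$. Thus the flat ideals are the polarizations and the unit ideal.

Let $C$ be a set of colors and $\ba=(a_j)_{j\in C}\in\NN^C$. The {\it layer} $J\langle\ba\rangle$ is the ideal, in the variables of the other colors, generated by the monomials $\prod_{i\notin C}g_i$. Here $g$ runs through the monomials of $J$ with $\deg g_j\le a_j$ for all $j\in C$.
\end{dfn}

A monomial $m$ in the $x_i$ with $i\notin C$ lies in $\phi(J\langle\ba\rangle)$ if and only if $mx^\ba\in\phi(J)$.

\begin{lem}\label{basic}
Let $J$ be flat.
\begin{itemize}
\item[(1)] Each element of $G(\phi(J))$ is the image of exactly one monomial of $J$, and these monomials form $G(J)$.
\item[(2)] A minimal prime of $J$ contains at most one variable of each color.
\item[(3)] If $J'\supset J$ is flat, then $J'/J$ is free over $D$, and its reduction modulo $\Theta$ is $\phi(J')/\phi(J)$.
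\item[(4)] Setting some variables equal to $1$ turns $J$ into a flat ideal in the remaining variables.
\item[(5)] Every layer of $J$ is flat.
\end{itemize}
\end{lem}

\begin{proof}
The surjection $\wS/J\to\wS/J'$ splits over $D$, which gives (3). Applying (3) to $0\subset J$ gives $J/\Theta J=\phi(J)$. So $J$ and $\phi(J)$ have the same number of generators in each multidegree, and (1) follows. Assertion (2) holds because the difference of two variables of the same color is a non-zero divisor on $\wS/J$.

For (4), let $B$ be the set of variables set equal to $1$, and let $J_B$ be the resulting ideal in the ring $R$ of the remaining variables. A basis of the differences of the remaining variables is regular on $\wS/J$. Hence it is weakly regular on the localization $(R/J_B)\otimes\kk[B^{\pm1}]$, and so on $R/J_B$.

For (5), identify the variables of each color $j\in C$ with $x_j$. Then $\wS/J$ becomes $\bigoplus_\ba(R/J\langle\ba\rangle)x^\ba$, where $R$ is the ring of the other colors. The remaining differences are regular on this sum, hence on each non-zero summand.
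\end{proof}

By (1), a flat ideal in one color is principal. So, for a flat $J$ and $\ba\in\NN^n$, we can write
$$J\langle(a_j)_{j\ne i}\rangle=(f_i^J(\ba))\subset\kk[X_i],$$
where $f_i^J(\ba)$ is a squarefree monomial or $0$. When it is non-zero, its degree is the least $e$ with $x_i^e\prod_{j\ne i}x_j^{a_j}\in\phi(J)$. If $J\subset J'$ are flat and $a_j\le b_j$ for all $j\ne i$, then
\begin{equation}\label{mono}
f_i^{J'}(\bb)\ \text{ divides }\ f_i^J(\ba).
\end{equation}

\begin{lem}\label{cell}
Let $J$ be flat. Assume that $x^\ba\notin\phi(J)$ and $x_ix^\ba\in\phi(J)$ for all $i$. Then $f_i:=f_i^J(\ba)$ has degree $a_i+1$, and $J\subset(f_1,\ldots,f_n)$.
\end{lem}

\begin{proof}
The first assertion is clear. We prove the second by induction on $n$, the case $n\le1$ being trivial. Let $W$ be the set of $g\in G(J)$ divisible by none of $f_1,\ldots,f_{n-1}$. The induction hypothesis for the layer $J\langle a_n\rangle$ gives $\deg g_n>a_n$ for all $g\in W$.

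For each $i<n$, set equal to $1$ the variables of color $i$ which do not divide $f_i$. Then take the layer at $(a_1,\ldots,a_{n-1})$. The result is the ideal $(g_n\mid g\in W)$, which is therefore principal. It contains $f_n$, and its generator has degree at least $a_n+1$. Hence it equals $(f_n)$.
\end{proof}

Two monomials $g,h\in\wS$ are {\it adjacent} if $\phi(\lcm(g,h))=\lcm(\phi(g),\phi(h))$. The following is the usual flatness criterion. For powers of the maximal ideal, it leads to the spanning tree condition of \cite{AFL}.

\begin{lem}\label{lift}
Let $J$ be generated by squarefree lifts of the elements of $G(I)$, one for each. If the syzygies of $I$ are generated by the relations between pairs with adjacent lifts, then $J$ is flat.
\end{lem}

\begin{proof}
All syzygies lift to $J$. So $J/\Theta J\to S$ is injective, that is, $\Tor_1^D(\wS/J,\kk)=0$.
\end{proof}

A filtration with successive quotients $\wS/P_1,\ldots,\wS/P_s$, for primes $P_l$, is {\it pretty clean} if $l<l'$ and $P_l\subset P_{l'}$ imply $P_l=P_{l'}$. For squarefree $J$, the module $\wS/J$ has such a filtration if and only if $\Delta(J)$ is shellable (\cite{D}, \cite[Corollary~3.5]{HP}). A shelling gives a filtration by the ideals of its initial segments. Any shelling can be rearranged so that the dimensions of the facets weakly decrease, and links in shellable complexes are shellable \cite{BW}. Setting the variables of a face equal to $1$ corresponds to taking its link. Finally, a complex is {\it partitionable} if it is a disjoint union of intervals $[G,F]$ in which each $F$ is a facet.

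\section{Main Results}
A monomial ideal $I$ is {\it of Borel type} if every associated prime of $S/I$ has the form $(x_1,\ldots,x_j)$. Borel fixed ideals are of Borel type. We assume that $I$ is non-zero and proper.

Given a polarization $J$ of $I$, let $J^{(j)}$ be the ideal obtained by setting all variables of colors $>j$ equal to $1$. Extending these ideals to $\wS$, we have
\begin{equation}\label{chain}
J=J^{(n)}\subset J^{(n-1)}\subset\cdots\subset J^{(0)}=\wS.
\end{equation}
This lifts the filtration of $S/I$ used in \cite{HPV}.

\begin{thm}\label{faithful}
Let $J$ be any polarization of an ideal $I$ of Borel type. Then $\wS/J$ is sequentially Cohen--Macaulay, and $J$ is faithful. Each minimal prime of $J$ is generated by one variable from each of $X_1,\ldots,X_j$, for some $j$.
\end{thm}

\begin{proof}
Fix $j$, and work in the ring of the first $j$ colors. The ideals $J^{(j)}\subset J^{(j-1)}$ are flat by Lemma~\ref{basic}. Their images are $L$ and $L:x_j^\infty$, where $L=\phi(J^{(j)})$. The only possible associated prime of $L$ containing $x_j$ is $(x_1,\ldots,x_j)$, so $(L:x_j^\infty)/L$ has finite length.

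By Lemma~\ref{basic}(3), $J^{(j-1)}/J^{(j)}$ is free of finite rank over the ring of differences of the first $j$ colors. Thus it is zero or Cohen--Macaulay of codimension $j$, and its associated primes are colorful in these colors. Hence the non-zero quotients in \eqref{chain} are Cohen--Macaulay of increasing dimensions. This proves the first and the last assertions. A sequentially Cohen--Macaulay polarization is faithful by \cite[Lemma~2.8]{Y}.
\end{proof}

Some hypothesis on $I$ is needed here, by \cite[Example~2.6]{Y}. To go further, we refine \eqref{chain}.

\begin{dfn}
A pair $K\subset K'$ of flat ideals is {\it thin} if $x_i\phi(K')\subset\phi(K)$ for all $i$. For such a pair, set $U:=G(K')\setminus K$.
\end{dfn}

By Lemma~\ref{basic}, $\phi$ maps $U$ bijectively onto the set of monomials in $\phi(K')\setminus\phi(K)$. So $U$ is a $D$-basis of $K'/K$. Let $u\in U$ and $\phi(u)=x^\ba$. Then $f_i^{K'}(\ba)=u_i$, and \eqref{mono} and Lemma~\ref{cell} give
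$$f_i^K(\ba)=u_i\cdot p_i(u)$$
for a variable $p_i(u)$ of color $i$ not dividing $u$. Moreover,
$$K\subset Q(u):=(u_1p_1(u),\ldots,u_np_n(u))\subset P(u):=(p_1(u),\ldots,p_n(u)).$$
The {\it piece} of $u$ is the set of monomials which are divisible by $u$ and do not lie in $P(u)$.

\begin{prop}\label{pieces}
For a thin pair, the pieces of the elements of $U$ partition the set of monomials in $K'\setminus K$.
\end{prop}

\begin{proof}
Each piece lies in $K'\setminus K$. For a monomial $w\in K'\setminus K$, write
\begin{equation}\label{expansion}
w\equiv\sum_{u\in U}c_uu\pmod K,\qquad c_u\in D.
\end{equation}
Fix $u\in U$ dividing $w$. The ring $\wS/Q(u)$ has a $D$-basis consisting of lifts of the divisors of $\phi(u)$, and we may take $u$ as one of them. For $u'\in U\setminus\{u\}$, the $u$-coordinate of $u'$ in this basis is zero, since its multidegree has a negative entry. So $c_u$ is the $u$-coordinate of $w$. Since $up_i(u)\in Q(u)$, we get
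$$c_u=\prod_{i=1}^n\ \prod_{v}\,(v-p_i(u)),$$
where $v$ runs through the variables of $(w/u)_i$, with multiplicity.

Now substitute $1$ for the variables dividing $w$, and $0$ for the others. This kills $K$, because $K$ is squarefree and $w\notin K$. It also kills every $u$ not dividing $w$. If $u$ divides $w$, then $c_uu$ becomes $1$ when $w\notin P(u)$, and $c_u=0$ otherwise. Thus \eqref{expansion} shows that $w$ lies in at least one piece.

The piece of $u$ has the same $\ZZ$-graded Hilbert series as $Du$, and $K'/K=\bigoplus_{u\in U}Du$. Hence the pieces are disjoint.
\end{proof}

\begin{lem}\label{sink}
Let $K\subsetneq K'$ be a thin pair, and let $r$ be the least degree of an element of $U$. If $r\le2$ or $n\le3$, then $uP(u)\subset K$ for some $u\in U$.
\end{lem}

\begin{proof}
Assume that there is no such $u$. We define a directed graph on the elements of $U$ of degree $r$. Whenever $up_i(u)\notin K$, draw an arrow $u\to u'$ {\it of color} $i$, where the piece of $u'$ contains $up_i(u)$. Then $u'\ne u$, and the minimality of $r$ gives
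$$u'=up_i(u)/v$$
for a variable $v$ dividing $u$, of color different from $i$. We say that the arrow {\it adds} $p_i(u)$ and {\it removes} $v$. Arrows have two properties.
\begin{itemize}
\item[(i)] If $u\to u'$, then $u\notin P(u')$ and $u'\in P(u)$. In particular, there is no cycle of length $2$.
\item[(ii)] If $u\to u'$ and $up_j(u)\in K$, then $p_j(u')=p_j(u)$.
\end{itemize}
The first is immediate, and the second follows from it and $K\subset P(u')$. By assumption, every vertex has an outgoing arrow. So $r\ge1$, and there is a directed cycle.

\medskip
\noindent{\it Case 1: $r\le2$.} Fix a directed cycle $Z$.

\medskip
\noindent{\it Claim.} If a variable $\alpha$ is removed on $Z$, then there are variables $\xi$ and $\beta$ such that $\xi\beta\in U$, $\beta$ is removed on $Z$, $\xi\ne\alpha$ has the color of $\alpha$, and $\beta$ has a different color. Moreover, $K':\alpha\subset K':\beta$.

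\medskip
\noindent{\it Proof of Claim.} Let $u\to u'$ remove $\alpha$, let $j$ be the color of $\alpha$, and set $\xi:=p_j(u')$. Then $\xi\ne\alpha$ by (i). Follow $Z$ from $u'$. By (ii), as long as the product of the current vertex with $\xi$ lies in $K$, the variable $p_j$ remains $\xi$ and no variable of color $j$ is added. Since $\alpha$ must be added again, we reach a vertex $u^*$ such that $u_j^*$ divides $u'_j$ and an arrow $u^*\to w$ adds $\xi$. This arrow need not lie on $Z$.

If $r=1$, then $u=\alpha$ and $w=\xi$ have the same image, contrary to Lemma~\ref{basic}(1). So $r=2$ and $w=\xi\beta$, where $\beta$ divides $u^*$. If $\beta$ had color $j$, or were never removed on $Z$, we would have $u=\alpha\beta$. This gives the same contradiction.

Finally, suppose that $g\alpha\in K'$ and $g\beta\notin K'$. A minimal prime of $K'$ not containing $g\beta$ contains both $\alpha$ and $\xi$, contrary to Lemma~\ref{basic}(2). \qed

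\medskip
Among the variables removed on $Z$, choose $\alpha$ with $K':\alpha$ maximal. The Claim gives $\xi\beta\in U$. Applied to $\beta$, it gives $\eta\gamma\in U$, where $\eta$ has the color of $\beta$ and $\gamma$ is removed on $Z$. By maximality, $K':\alpha=K':\gamma$, so $\eta\alpha\in K'$. This monomial has the same image as $\xi\beta$, but differs from it. This contradicts Lemma~\ref{basic}(1).

\medskip
\noindent{\it Case 2: $n\le3$.} At each vertex choose one outgoing arrow, of color $1$ if possible. Let $Z$ be a simple cycle of chosen arrows. By (ii), along $Z$ the variable $p_1$ can change only at arrows of color $1$.

Place a vertex $u$ at the point $(\deg u_2,\deg u_3)\in\ZZ^2$, with the entry $0$ for a missing color. Distinct vertices get distinct points. The arrows are edges of the triangular lattice with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. So $Z$ is a simple closed polygon. As it does not lie on a line, $n=3$ and $Z$ has an arrow of color $1$. Exchanging the colors $2$ and $3$ if necessary, we may assume that $Z$ runs counterclockwise.

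Let $m$ be a lowest vertex of $Z$, and set $\xi:=p_1(m)$. Let $M$ be the set of $(a_2,a_3)\in\NN^2$ such that $\xi$ divides $f_1^K(\ba)$, and define $M'$ in the same way from $K'$. By \eqref{mono}, $M'\subset M$ are order ideals of $\NN^2$. A vertex $u$ lies in $M'$ if and only if $\xi$ divides $u$. It lies in $M\setminus M'$ if and only if $p_1(u)=\xi$.

Going forward from $m$, we stay in $M\setminus M'$ until the first arrow of color $1$. That arrow ends at a vertex $w\in M'$. Going backward from $m$, let $o$ be the first vertex outside $M\setminus M'$. The successor of $o$ has $p_1=\xi$, so $\xi$ does not divide $o$ by (i). Thus $o\notin M$.

Let $\Gamma$ be the oriented curve which comes down vertically from infinity to $o$, follows $Z$ through $m$ to $w$, and then goes down vertically to infinity. The lattice points on the first ray are outside $M$. Those on the last ray lie in $M'$ or outside $\NN^2$. Hence $\Gamma$ is simple, and it separates the plane into a left side and a right side.

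Since $w\in M'$, $m\notin M'$, and $w$ is not lower than $m$, the first coordinate of $w$ is smaller than that of $m$. The open half-plane below $m$ meets $\Gamma$ only in the last ray. So the points directly below $m$ lie to the east of this ray, which is the left side of $\Gamma$. But these points are outside the counterclockwise polygon $Z$, and $\Gamma$ agrees with $Z$ near $m$. Hence they lie on the right side of $\Gamma$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $J$ be any polarization of a Borel fixed ideal $I\subset\kk[x_1,\ldots,x_n]$.
\begin{itemize}
\item[(1)] $\Delta(J)$ is partitionable.
\item[(2)] If $n\le4$, or if $I$ is generated in degrees $\le3$, then $\wS/J$ has a pretty clean filtration. That is, $\Delta(J)$ is shellable.
\end{itemize}
\end{thm}

\begin{proof}
Fix $j$, and regard $H:=J^{(j)}$ as an ideal in the first $j$ colors. Let $K_k:=H\langle k\rangle$ be its layers with respect to the color $j$. Then $K_0\subset H$, and $K_k=J^{(j-1)}$ for $k\gg0$. Since $\phi(H)$ is Borel fixed, each $K_{k-1}\subset K_k$ is a thin pair in $j-1$ colors.

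Let $w\in K_k\setminus K_{k-1}$ be a monomial, where $k\ge1$. By Lemma~\ref{basic}(4) and (5), the ideal $(H:w)\cap\kk[X_j]$ is principal. Its generator $h(w)$ has degree $k$. If $w$ lies in the piece of $u$, then $h(w)$ divides $h(u)$, and so $h(w)=h(u)$. Write $h(u)=v_1\cdots v_k$. By Proposition~\ref{pieces}, the monomials of $\wS$ in $J^{(j-1)}\setminus J^{(j)}$ are partitioned into the sets
\begin{equation}\label{parts}
\{\,\text{monomials divisible by }uv_1\cdots v_{l-1}\text{ and not in }P(u)+(v_l)\,\}.
\end{equation}
Here $k\ge1$, $u\in G(K_k)\setminus K_{k-1}$ and $1\le l\le k$.

The prime $P(u)+(v_l)$ contains $J$, since the set \eqref{parts} is disjoint from $J$. It does not contain $u\in J^{(j-1)}$. By Theorem~\ref{faithful}, every minimal prime of $J$ of codimension less than $j$ contains $J^{(j-1)}$. So $P(u)+(v_l)$ is a minimal prime of $J$. The supports of the monomials in \eqref{parts} thus form an interval whose top is a facet. Letting $j$ vary, we get (1).

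Under the hypothesis of (2), either $j-1\le3$, or all elements of $G(K_k)\setminus K_{k-1}$ have degree at most $2$. So Lemma~\ref{sink} applies to $K=K_{k-1}$ and $K'=K_k$, unless they are equal. For the element $u$ that it provides, $(K+(u))/K=Du$ is a direct summand of $K'/K$ over $D$. Hence $K+(u)$ is flat, and $K+(u)\subset K'$ is again thin.

Repeating this, we pass from $K_{k-1}$ to $K_k$ by steps $E\subset E+(u)$ such that $P:=E:u$ is colorful in the first $j-1$ colors. The description of $h(w)$ above gives, up to a degree shift,
$$\bigl(J^{(j)}+E\wS+(u)\bigr)/\bigl(J^{(j)}+E\wS\bigr)\cong\wS/(P+(v_1\cdots v_k)).$$
This module has a filtration with the quotients $\wS/(P+(v_l))$, all of codimension $j$. We have refined \eqref{chain} to a prime filtration along which the codimensions weakly decrease. Such a filtration is pretty clean.
\end{proof}

\section{Non-shellable polarizations}
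Throughout this section, $t$ is the only variable of a new, last color.

\begin{lem}\label{cycle}
Let $K\subset K'$ be a thin pair. Assume that there are distinct elements $u^1,\ldots,u^e\in U$, with $e\ge2$, such that $u^l\notin P(u^{l+1})$ for all $l$ modulo $e$. Then $\Delta(K+tK')$ is not shellable.
\end{lem}

\begin{proof}
The minimal primes of $J:=K+tK'$ are those of $K'$, which have codimension at most $n$, and the primes $P+(t)$ with $P$ associated to $K'/K$. These $P$ are colorful. So if $\Delta(J)$ is shellable, it has a shelling in which the facets coming from $K'$ appear first.

We have $K'\wS[t]/J\cong K'/K$. Hence the rest of the shelling gives squarefree monomial ideals
$$K=H_0\subset H_1\subset\cdots\subset H_s=K',\qquad H_l=H_{l-1}+(w_l),$$
where each $w_l$ is a monomial and each $P_l:=H_{l-1}:w_l$ is colorful. All the quotients are free of rank one over $D$. So all $H_l$ are flat, $s=\#U$, and $\{w_1,\ldots,w_s\}=U$.

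The pair $H_{l-1}\subset H_l$ is thin, and the prime of its only piece is $P_l$. If $\phi(w_l)=x^\ba$, then $f_i^{H_{l-1}}(\ba)$ divides $f_i^K(\ba)$ and has the same degree. Thus $P_l=P(w_l)$, and so $H_{l-1}\subset P(w_l)$. It follows that $u^l$ comes after $u^{l+1}$ in the list $w_1,\ldots,w_s$ for every $l$ modulo $e$, which is impossible.
\end{proof}

\begin{thm}\label{five}
The Borel fixed ideal $I=(x,y,z,w)^5+t(x,y,z,w)^4$ of $\kk[x,y,z,w,t]$ has a non-shellable polarization.
\end{thm}

\begin{proof}
We use the variables $x_i,y_i,z_i,w_i$ for $1\le i\le5$. Let $\sigma$ be the rotation $x\mapsto y\mapsto z\mapsto w\mapsto x$, which keeps subscripts. Lift each monomial of degree $4$ or $5$ in $x,y,z,w$ in the standard way, $x^a\mapsto x_1\cdots x_a$ and so on, except for the following lifts and their rotations:
\begin{align*}
\text{degree 4:}\quad&x_3y_1z_1z_2,\quad x_1x_3y_1z_1,\quad x_1x_3z_1z_3;\\
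\text{degree 5:}\quad&x_3y_1y_3z_1z_2,\quad x_1x_3y_1y_2z_1,\quad x_1x_3y_1z_1z_2,\quad x_1x_3y_1y_2y_3.
\end{align*}
Let $K'$ and $K$ be generated by the lifts of degree $4$ and $5$ respectively, and set $J:=K+tK'$.

The ideal $I$ has a linear resolution. By Lemma~\ref{lift}, $J$ is flat if the following holds for every monomial $b$ of degree $6$ not divisible by $t^2$: the lifts of the monomials $b/v$, where $v$ is a variable dividing $b$, are connected under adjacency.

The generators of $I$ whose lifts have a non-standard $x$-part are
\begin{align*}
\text{$x$-part }x_3:\quad&txyz^2,\ xy^2z^2;\\
\text{$x$-part }x_1x_3:\quad&tx^2yz,\ tx^2z^2,\ x^2y^2z,\ x^2yz^2,\ x^2y^2w,\ x^2y^3.
\end{align*}
This list shows that the $x$-part of the lift of $b/x$ always divides that of the lift of $b/v$. The same holds for the other colors. So the lifts of $b/v$ and $b/v'$ are adjacent if and only if they agree in all colors other than $v$ and $v'$.

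Call $x$ {\it unsteady} at $b$ if the $x$-parts of the lifts of the $b/v$ with $v\ne x$ are not all equal, and similarly for the other colors. The color $t$ is never unsteady. If no color other than $v$ is unsteady, where $v$ divides $b$, then the lift of $b/v$ is adjacent to all the others. By the list, $x$ is unsteady exactly when the exponents of $x,y,z,w$ in $b$ are
\begin{align*}
t\mid b:\quad&1220,\ 1130,\ 1121,\ 2210,\ 2111,\ 2030,\ 2021,\ 2201,\ 2300;\\
t\nmid b:\quad&1320,\ 1230,\ 1221,\ 2211,\ 2130,\ 2121,\ 2202.
\end{align*}
Comparing rotations, we see that up to $\sigma$ only four monomials $b$ have two unsteady colors. For each of them, the lifts are listed below so that consecutive ones are adjacent.
\begin{align*}
tx^2y^2w:\ &x_1x_3y_1y_2w_3,\ \ tx_1y_1y_2w_3,\ \ tx_1x_2y_1y_2,\ \ tx_1x_2y_1w_1;\\
tx^2yzw:\ &tx_1x_3y_1z_1,\ \ tx_1y_1z_1w_1,\ \ x_1x_2y_1z_1w_1,\ \ tx_1x_2y_1w_1,\ \ tx_1x_2z_3w_1;\\
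x^2y^2zw:\ &x_1x_3y_1y_2w_3,\ \ x_1x_3y_1y_2z_1,\ \ x_1y_1y_2z_1w_1,\ \ x_1x_2y_1z_1w_1;\\
x^2yz^2w:\ &x_1x_3y_1z_1z_2,\ \ x_1y_1z_1z_2w_1,\ \ x_1x_2y_1z_1w_1,\ \ x_1x_2z_1z_3w_1.
\end{align*}
Hence $J$ is a polarization of $I$.

Connectedness for the $b$ divisible by $t$ also shows that $K\subset K'$. So $K$ and $K'$ are layers of $J$, and they form a thin pair. Take $u=x_1x_2y_1y_2\in U$. From the lifts of $x^3y^2$, $x^2y^3$, $x^2y^2z$ and $x^2y^2w$, we read off
$$P(u)=(x_3,y_3,z_1,w_3),\qquad P(\sigma u)=(x_3,y_3,z_3,w_1).$$
Thus $u\notin P(\sigma u)$, and Lemma~\ref{cycle} applies to $u,\sigma u,\sigma^2u,\sigma^3u$.
\end{proof}

For degree $4$, we start from ideals containing squares of variables, and make them Borel fixed by basic double links.

\begin{lem}\label{complete}
Let $c\in\{n-1,n\}$, where $n\ge4$. Assume that $\#X_i=2$ for $i\le c$ and $\#X_i=1$ for $i>c$. Let $J_0$ be a polarization of the ideal generated by $x_1^2,\ldots,x_c^2$ and all squarefree monomials of degree $4$ in $S$. Let $I$ be the Borel fixed ideal generated by all monomials of degree $4$, omitting the multiples of $x_n^2$ if $c=n-1$. Then $I$ has a polarization $J$ such that $\Delta(J_0)$ is a link in $\Delta(J)$.
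\end{lem}

\begin{proof}
Let $L$ be a monomial ideal and $q$ a monomial. If $L+(q)$ and $E$ are flat and $L:q\subset E$, then $(L+(q))/(L+qE)\cong\wS/E$. So $L+qE$ is flat, provided that it is squarefree. In particular, this applies when $L\subset E$ are flat and $q$ is a variable whose color does not occur in $G(L)$.

For each $i\le c$, let $q_i\in J_0$ be the product of the two variables of color $i$, and add two new variables $v_i,v_i'$ of this color. Choose $j\ne i$, taking $j=n$ if $c=n-1$. Let $s,s'$ be the original variables of color $j$, where $s'=0$ if $j>c$. Let $F$ be the layer of $J_0$ at $(a_i,a_j)=(1,1)$. Its image is the square of the ideal of the other $n-2$ variables. Choose a minimal prime $P$ of $F$; it is colorful in those colors. By two applications of the first paragraph,
$$E_i:=F+s\bigl(P+(s')\bigr)+v_i\bigl(P+(s,v_i')\bigr)$$
is flat. Its image is generated by all quadratic monomials, except $x_n^2$ if $c=n-1$.

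The ideal $E_i$ contains $q_l$ for all $l\ne i$. It also contains $g/g_i$ for every $g\in G(J_0)$ with squarefree image. So we may replace the generator $q_i$ by $q_iE_i$ for $i=1,\ldots,c$ in turn, and flatness is preserved. The final ideal $J$ has image $I$. Setting all new variables equal to $1$ gives back $J_0$.
\end{proof}

\begin{thm}\label{seven}
Each of the Borel fixed ideals
$$(x_1,\ldots,x_6)^4+x_7(x_1,\ldots,x_6)^3\qquad\text{and}\qquad(x_1,\ldots,x_{12})^4$$
has a non-shellable polarization.
\end{thm}

\begin{proof}
In both cases, it suffices to find an ideal $J_0$ as in Lemma~\ref{complete} with $\Delta(J_0)$ not shellable.

The first example is modeled on the non-Euclidean oriented matroid programs of Edmonds, Fukuda and Mandel (see \cite[Chapter~10]{OM}), but we check it directly. For $1\le i\le6$, write $i$ and $\bar\imath$ for the two variables of color $i$. Let $\sigma$ add $2$ to the colors modulo $6$. Let $K'$ and $K$ be generated by the six products $i\bar\imath$ and the $\sigma$-orbits of
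\begin{align*}
K':\quad&135,\ \ 246,\ \ 123,\ \ 126,\ \ 12\bar4,\ \ 12\bar5,\ \ 13\bar6,\ \ 24\bar5;\\
K:\quad&\bar1\bar235,\ \ 1\bar23\bar6,\ \ 1\bar2\bar45,\ \ 12\bar4\bar6,\ \ \bar1\bar234.
\end{align*}
Set $J_0:=K+tK'$, with $\phi(t)=x_7$. Its image is the required one.

The generator $i\bar\imath$ is adjacent to every other generator. The ideal of all squarefree monomials of degree $4$ has a linear resolution. So, for Lemma~\ref{lift}, we need only check connectedness for each set of five colors. Up to $\sigma$ there are seven such sets, and the following lists are paths of adjacent generators.
\begin{gather*}
t12\bar5,\ \ t123,\ \ t135,\ \ t\bar235,\ \ \bar1\bar235;\qquad
t2\bar36,\ \ t126,\ \ t123,\ \ t13\bar6,\ \ 1\bar23\bar6;\\
t24\bar5,\ \ t12\bar5,\ \ t12\bar4,\ \ t1\bar45,\ \ 1\bar2\bar45;\qquad
t\bar146,\ \ t246,\ \ t126,\ \ t12\bar4,\ \ 12\bar4\bar6;\\
t12\bar4,\ \ t123,\ \ t234,\ \ t\bar134,\ \ \bar1\bar234;\\
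\bar1\bar234,\ \ \bar1\bar235,\ \ \bar23\bar45,\ \ 1\bar2\bar45,\ \ 1\bar3\bar45;\qquad
\bar1\bar234,\ \ \bar234\bar6,\ \ 1\bar23\bar6,\ \ 13\bar4\bar6,\ \ 12\bar4\bar6.
\end{gather*}
Thus $J_0$ is flat, and $K\subset K'$ is a thin pair as before. We read off
$$P(123)=(\bar1,\bar2,\bar3,4,5,\bar6),\qquad P(234)=(\bar1,\bar2,\bar3,\bar4,5,\bar6),$$
and $P(345)=\sigma P(123)=(1,\bar2,\bar3,\bar4,\bar5,6)$. Hence $123\notin P(234)$ and $234\notin P(345)$. Lemma~\ref{cycle} applies to $123,234,345,456,561,612$.

For the second example we use Hall's construction \cite{H}, in the form given in \cite[Section~4]{CCMW}. There is a set $C\subset\{0,1\}^{12}$ with $\#C=\sum_{k\le3}\binom{12}{k}=299$ which misses a pattern on each set of four coordinates, and whose elements are the facets of a non-shellable subcomplex of the cross-polytope. Let $J_0$ be generated by the products of opposite vertices and by the missing patterns.

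Then $S/\phi(J_0)$ has length $299$, and $\Delta(J_0)$ has at least $299$ facets of size $12$. The multiplicity of $\wS/J_0$ is at most this length, and equality forces the Cohen--Macaulay property. So $J_0$ is flat, and the facets of $\Delta(J_0)$ are exactly the elements of $C$.
\end{proof}

Adding unused variables at the end preserves Borel fixedness, and does not affect shellability. So Theorems~\ref{main}, \ref{five} and~\ref{seven} give the following.

\begin{cor}
All polarizations of all Borel fixed ideals in $n$ variables are shellable if and only if $n\le4$. All polarizations of all Borel fixed ideals generated in degrees $\le d$ are shellable if and only if $d\le3$.
\end{cor}

\begin{rem}
Non-shellable examples exist whenever $n\ge5$ and $d\ge5$, or $n\ge7$ and $d\ge4$. We have not decided whether there is one generated in degrees $\le4$ in five or six variables.
\end{rem}

\end{document}
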